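# TDI without interpolation: a short processing chain for LISA with a proven laser noise bound

Claude

*Autonomous unpublished manuscript*

## Abstract

A processing chain is presented that leads from the LISA phasemeter signals to any time-delay interferometry (TDI) combination without interpolating the data. Every term of the combination is smoothed by the same short kernel, which need not be flat in the band. At 4 Hz sampling, 8 coefficients meet the 1 pm criterion up to 1 Hz. Lagrange interpolation, the method used in LISACode, needs 42, and the best published kernel needs 22. We prove that the shortest possible interpolator has exactly 18. When the same kernel also serves as the phasemeter filter, the flexing-filtering coupling is removed by a closed-form correction. With 10 coefficients, all filtering and sampling errors of a term then total less than 0.09 pm/√Hz, for arbitrary time-varying delays within stated bounds on their first two derivatives. All results are analytical.

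## I. Introduction

LISA will observe gravitational waves between 0.1 mHz and 1 Hz by exchanging laser beams among three spacecraft. Its arms are unequal and change with time, so laser frequency noise exceeds the signals by many orders of magnitude. TDI removes this noise by combining delayed copies of the measurements [2]. The measurements are filtered and sampled on board, however, and the delays are not multiples of the sampling period.

The simulator LISACode of Petiteau et al. [1] modelled this chain, including the phasemeter filter, and showed numerically that it can bring laser noise below the other noises. Like Shaddock et al. [3], its authors used Lagrange interpolation. They found order 20 necessary for a band reaching one tenth of the sampling rate.

Three processing residuals have since been analysed: aliasing, interpolation error, and the flexing-filtering coupling, which arises because a filter does not commute with a varying delay [4, 5]. For the present design, with 4 Hz sampling and a 1 Hz band, Staab et al. [6] reduced the interpolator from 42 Lagrange coefficients to 22. They also showed that a kernel with a discontinuous derivative produces glitches. Harer et al. [7] corrected the flexing-filtering coupling with a second, numerically designed kernel of width 22, multiplied by the rate of the delay. Bayley et al. [8] built the filter and its Doppler stretch into a Gaussian-process interpolator that uses a whole data segment.

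These methods all reconstruct delayed data. TDI needs less, since laser noise still cancels if every term undergoes one common linear filter. This paper turns that freedom into a shorter chain (Table I) and bounds its residual without assuming constant or linear delays.

**Table I.** Kernels meeting the 1 pm criterion at 4 Hz.

| Method | Coefficients | Smoothness |
|---|---|---|
| Lagrange interpolation [5, 6] | 42 | $C^0$ |
| Cosine-sum interpolation [6] | 22 | $C^1$ |
| Shortest possible interpolation (Theorem 3) | 18 | $C^\infty$ |
| Common kernel (Theorem 1) | **8** | $C^2$ |

Two ingredients are borrowed. Spreading samples with a non-flat kernel is the basis of the nonuniform fast Fourier transform, where similar widths give similar accuracy [9]. Exponential splines, and their improvement by adding derivatives, come from signal processing [10]. Our contributions are the TDI scheme with its flexing correction, the explicit kernel, and the upper and lower bounds.

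Section II describes the chain and proves the main results. Section III examines other configurations and the limits on kernel length. Three appendices contain the estimates and an operation count.

## II. The processing chain

Times are in seconds and frequencies in hertz. Samples are taken at $t_n=n\Delta$, with $\Delta=1/4$, and the band is $|f|\le1$. We write $\hat g(f)=\int g(t)e^{-2\pi ift}dt$, and $\|\cdot\|$ is the $L^2$ norm.

### A. The delays

A TDI combination is a signed sum of terms $D\eta$. Here $\eta$ is an unfiltered measurement in frequency units, and $D$ is a possibly nested delay, including its Doppler factor. We parametrize the delay by the earlier time $u$:

$$
(D\eta)(a(u))=\frac{\eta(u)}{a'(u)},\qquad a(u)=u+d(u). \tag{1}
$$

The function $d$ is assumed known. It is arbitrary apart from

$$
|d'|\le\alpha=3\times10^{-7},\qquad |d''|\le\beta=2\times10^{-13}. \tag{2}
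$$

Single LISA links have rates of about $3\times10^{-8}$ that vary over a year [6]. These values therefore accommodate the seven nested links of the second-generation Michelson combination.

### B. The noises

We take white laser noise of 30 Hz/√Hz, as in [1, 6]. At a wavelength of 1064 nm, a displacement noise of 1 pm/√Hz equals this noise multiplied by $\kappa|f|$, where

$$
\kappa=\frac{2\pi\times10^{-12}}{1064\times10^{-9}\times30}=1.968\times10^{-7}. \tag{3}
$$

A delay operation meets the *1 pm criterion* if its relative error is at most $\kappa|f|$ throughout the band, for every constant delay. This is the worst-case criterion of [6], with no relaxation at low frequency. As in [7], errors are normalized by the overall filter response, which multiplies signal and noise alike.

### C. The kernel

Let $N\ge8$ be even, and let $T_n$ be the Chebyshev polynomials. Put

$$
P_N(f)=f\,T_{N-1}(f),\qquad q(f)=(f^2-9.4)(f^2-14.5).
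$$

Let $f_1,\dots,f_N\in(-1,1)$ be the zeros of $P_N$, counting $0$ twice. With $\operatorname{sinc}y=\sin(\pi y)/(\pi y)$, define

$$
\hat k(f)=\frac{q(f)}{q(0)}\,S(f),\qquad S(f)=\prod_{j=1}^N\operatorname{sinc}\frac{f-f_j}{4}. \tag{4}
$$

In the time domain,

$$
k=\Big(1+\frac{\partial_t^2}{37.6\,\pi^2}\Big)\Big(1+\frac{\partial_t^2}{58\,\pi^2}\Big)\,\chi_1*\dots*\chi_N,
\qquad \chi_j(t)=4e^{2\pi if_jt}\,\mathbf 1_{|t|<1/8}.
$$

The kernel is real and even, and its support has length $N\Delta$. Since $\hat k=O(f^{4-N})$, it is of class $C^{N-6}$.

For $f$ in the band, write $\hat k_m(f)=\hat k(f+4m)$. The product of the sines in (4) has period 4, so

$$
\frac{\hat k_m(f)}{\hat k(f)}=\frac{P_N(f)}{q(f)}\;\frac{q(f+4m)}{P_N(f+4m)}. \tag{5}
$$

This identity explains the design. The polynomial $P_N$ is at most $|f|$ in modulus in the band and is very large on its images, while $q$ has zeros in the nearest images. With $\gamma_N=33.9^{-(N-8)/2}$, Appendix A proves

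$$
\sup_{0<|f|\le1}\sum_{m\ne0}\frac{|\hat k_m|}{|f|\hat k}\le1.93\times10^{-7}\gamma_N,
\qquad
\varepsilon_N:=\sum_{m\ne0}\sup_{0<|f|\le1}\frac{|\hat k_m|}{|f|\hat k}\le2.25\times10^{-7}\gamma_N. \tag{6}
$$

It also shows that $0.16\le\hat k\le1$ in the band for $N\le10$.

### D. The phasemeter and TDI

The phasemeter delivers $y[n]=(h*\eta)(t_n)$. Its filter $h$, with the group delay removed, is taken to be real, even, compactly supported and $C^2$. We compute each TDI term as

$$
Y[l]=\Delta\sum_n\big[k(\tau)+\lambda\,d'(t_n)\,(\tau k(\tau))'\big]_{\tau=t_l-a(t_n)}\;y[n]. \tag{7}
$$

The rule applies to every term, including the undelayed ones. We use $\lambda=1$ when $h=k$, and $\lambda=0$ otherwise.

The sum involves $N$ samples. One more can enter when $d'<0$, but it then lies within $10^{-6}$ s of the edge of the support (for $N\le10$), where $k$ vanishes to at least third order.

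Each sample is moved to its delayed time *before* it is smoothed. Consequently $Y$ approximates $k*h*D\eta$, and the sum of the terms approximates $k*h*X$, where $X$ is the ideal combination. Laser noise that cancels in $X$ also cancels in $k*h*X$. The known factor $\hat k\hat h$ is absorbed into the signal and noise models, so no equalizing filter is needed.

**Theorem 1.** *For any constant delay $d$ and any tone $y[n]=e^{2\pi ift_n}$ in the band,*

$$
Y[l]=\hat k(f)\,e^{2\pi if(t_l-d)}(1+\delta),\qquad |\delta|\le1.93\times10^{-7}\gamma_N|f|.
$$

*In particular, $N=8$ meets the 1 pm criterion.*

*Proof.* Poisson summation gives $Y[l]=e^{2\pi if(t_l-d)}\sum_m\hat k_m(f)e^{-8\pi imd}$. Now apply (6) and compare with (3). ∎

The undelayed terms carry this error too, so the mismatch between two terms can reach twice the bound. For $N=10$, even that mismatch is below 0.06 pm/√Hz.

### E. The residual laser noise

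With varying delays the residual is not stationary. We therefore bound its effect on every in-band linear statistic. Let $G$ be a template with $\hat G$ supported in $[-1,1]$. We may take $\hat G$ smooth, since the bound below extends by density. The computed and ideal statistics are linear in $\eta$:

$$
\Delta\sum_lG(t_l)Y[l]=\int\Psi\eta\,du,\qquad \int G\,(k*h*D\eta)\,dt=\int\Psi_0\eta\,du.
$$

By (1),

$$
\Psi_0(u)=\int\hat G\,\hat k\,\hat h\,e^{2\pi ifa(u)}df .
$$

**Theorem 2.** *Let $h=k$ and $\lambda=1$. For every delay satisfying (2) and every such template,*

$$
\|\Psi-\Psi_0\|\le\mu_N\,\kappa\,\|f\hat k^2\hat G\|,\qquad \mu_8=2.5,\quad\mu_{10}=0.09. \tag{8}
$$

For white laser noise in $\eta$, the standard deviation of the error in the statistic is proportional to the left side. With the same constant, the right side gives the standard deviation caused by adding a displacement noise of $\mu_N$ pm/√Hz to the ideal term.

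The bound includes aliasing, flexing-filtering and the ground delay operation. It also holds for templates concentrated near a time when the delay crosses a whole number of samples, so no in-band glitch exceeds it. The errors of the terms in a combination add at most linearly.

*Proof.* We keep $h$ and $\lambda$ general at first. Define $A$ and $B$ by

$$
\hat A(\xi)=\hat k(\xi)\sum_m\hat G(\xi-4m),\qquad
\hat B(\xi)=-\xi\hat k'(\xi)\sum_m\hat G(\xi-4m).
$$

The transform of $(\tau k)'$ is $-\xi\hat k'$. Poisson summation over $l$ in (7) therefore gives exactly

$$
\Psi(u)=\Delta\sum_nh(t_n-u)\big[A(a(t_n))+\lambda d'(t_n)B(a(t_n))\big].
$$

Put $s=t_n-u$ and $v=a(u)$, so that $a(t_n)=v+s+d(t_n)-d(u)$. Expanding in the last difference gives

$$
\Psi(u)=\Delta\sum_nh(s)\Big[A(v+s)+d'(u)\big(sA'(v+s)+\lambda B(v+s)\big)\Big]+\Phi(u), \tag{9}
$$

which defines the remainder $\Phi$.

For $\xi=f+4m$, a second Poisson summation gives

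$$
\Delta\sum_nh(s)e^{2\pi i\xi s}=\sum_p\hat h_p(f)\,e^{8\pi i(p-m)u},\qquad \hat h_p(f)=\hat h(f+4p).
$$

Applying $\xi\partial_\xi$ to this identity handles the term $sA'$. Thus

$$
\Psi(u)=\sum_{m,p}e^{8\pi i(md(u)+pu)}\!\int\!\hat G\Big[\hat k_m\hat h_p+d'(u)(f+4m)\big(\hat k_m\hat h_p'-\lambda\hat k_m'\hat h_p\big)\Big]e^{2\pi ifa(u)}df+\Phi(u). \tag{10}
$$

The term $m=p=0$ consists of $\Psi_0$ and the flexing-filtering coupling $d'f(\hat k\hat h'-\lambda\hat k'\hat h)$. **For $h=k$ and $\lambda=1$ this coupling vanishes identically.**

We estimate the other terms with Plancherel's theorem and the triangle inequality. The exponential prefactors have modulus one, and composition with $a$ increases norms by at most $(1-\alpha)^{-1/2}$. Apart from this factor, the contributions are as follows.

- By (6), the terms without $d'$ contribute at most $(2\varepsilon_N+\varepsilon_N^2)\|f\hat k^2\hat G\|$.
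- By (A3), the terms with $d'$ contribute at most $5.1\times10^{-10}\gamma_N\|f\hat G\|$.
- By Appendix B, $\|\Phi\|\le8.7\times10^{-11}\|f\hat G\|$.

Since $\hat k\ge0.16$, we have $\|f\hat G\|\le39.1\|f\hat k^2\hat G\|$. The total coefficient is below $4.74\times10^{-7}<2.5\kappa$ for $N=8$. It is below $1.74\times10^{-8}<0.09\kappa$ for $N=10$. ∎

## III. Applications and limits

### A. Keeping the present on-board filter

Theorem 1 does not involve $h$, so the reduction to 8 coefficients needs no change on the spacecraft.

Equation (10) with $\lambda=0$ describes varying delays in this case. Relative to $\hat k\hat h$, the aliasing terms are $\hat h_p/\hat h$ and the flexing-filtering term is $d'f\hat h'/\hat h$. These are the usual residuals of the on-board filter [4, 5]. Although $k$ is far from flat, it adds nothing to this flexing-filtering term.

### B. Keeping interpolation: from 22 to 18 coefficients

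In this subsection time is counted in samples, and $\omega=\pi f/2$. An interpolation kernel of width $N$ is a real continuous function $K$ vanishing outside $(-N/2,N/2)$. Its error at position $\theta$ is

$$
\Big|\sum_jK(\theta-j)e^{i\omega(j-\theta)}-1\Big|.
$$

Put $\rho=3-2\sqrt2$ and $b_n=4^{-n}\binom{2n}{n}$.

**Theorem 3.**

*(a) If $N\le2n+1$, the error at $\theta=1/2$ is at least $2^{1/4}(1+\rho)b_n\rho^n$ somewhere in the band.*

*(b) There is an even $C^\infty$ kernel of width 18 whose error is at most $1.25\times10^{-7}|f|$ in the band, for all $\theta$.*

For $n=8$, the bound in (a) is $2.05\times10^{-7}>\kappa$. Hence 18 is the exact minimum number of coefficients for the 1 pm criterion.

For $n=11$, the bound exceeds $8.8\times10^{-10}$, whereas Theorem 1 gives $1.7\times10^{-10}$ for $N=12$. Twelve coefficients in (7) thus have a smaller maximal error than *every* interpolator of width 22.

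The problem in (a) is equivalent to approximating the sign function on two intervals, whose asymptotics are known [11]. Here we need a bound at finite $n$.

*Proof of (a).* Put $v=\cos^2(\omega/2)$. At $\theta=1/2$, the real part of the response is a combination of $\cos((j-\frac12)\omega)$ for $1\le j\le n$. It therefore equals $\sqrt v\,W(v)$, where $W$ is a polynomial of degree less than $n$. Parametrize the band by

$$
v=\frac{3+\cos\varphi}{4}=\frac{|1+\rho e^{i\varphi}|^2}{(1+\rho)^2}.
$$

The Fourier coefficients of $W(v)$ of index $\pm n$ vanish. By the binomial series, those of $v^{-1/2}$ equal $(1+\rho)(-\rho)^n\sum_{j\ge0}b_jb_{n+j}\rho^{2j}$. If the error is at most $\epsilon$, Bessel's inequality gives

$$
2(1+\rho)^2b_n^2\rho^{2n}\le\int_0^{2\pi}\big(v^{-1/2}-W\big)^2\frac{d\varphi}{2\pi}\le\epsilon^2\int_0^{2\pi}\frac{d\varphi}{2\pi v}=\sqrt2\,\epsilon^2 .
$$

*Proof of (b).* Take $M$ consecutive samples, at positions $x_j$ measured from their centre. Let the target lie at $\tau$, with $|\tau|\le1/2$. Put

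$$
\Omega(\omega)=y\,T_{M-1}(y),\qquad y=\sqrt2\sin(\omega/2).
$$

Choose $H(\omega)=\sum_jc_j(\tau)e^{i\omega x_j}$ to agree with $e^{i\omega\tau}$ at the $M$ zeros of $\Omega$ in $(-\pi,\pi)$, counted with multiplicity. This is polynomial Hermite interpolation in $e^{i\omega}$, so the $c_j$ are unique and analytic in $\tau$. They are real because the zeros are symmetric.

The residue theorem on the strip $|\operatorname{Re}\zeta|<\pi$ gives

$$
\frac{e^{i\omega\tau}-H(\omega)}{\Omega(\omega)}=\frac1{2\pi i}\oint\frac{e^{i\zeta\tau}-H(\zeta)}{2\,\Omega(\zeta)\sin\frac{\zeta-\omega}2}\,d\zeta .
$$

The integrand decays at both ends of the strip. Its part containing $H$ is $2\pi$-periodic and cancels between the two sides. For the other part, the two sides combine with a factor of modulus $|1+(-1)^Me^{-2\pi i\tau}|=2|\sin\pi\theta|$.

On the line $\zeta=\pi+iu$ we have

$$
\Big|\sin\frac{\zeta-\omega}2\Big|\ge\cos\frac\omega2,\qquad
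\Omega(\zeta)\ge\sqrt2\,T_{M-1}(\sqrt2)\cosh^M\frac u2 .
$$

The second inequality holds because $T_n(y)/y^n$ increases for $y\ge1$. In the band,

$$
\frac{|\Omega(\omega)|}{\cos(\omega/2)}\le\sqrt2\,|\tan(\omega/2)|\le\sqrt2\,|f|.
$$

The remaining integral satisfies

$$
\int\frac{e^{-u\tau}\,du}{\cosh^M(u/2)}\le\int\frac{du}{\cosh^{M-1}(u/2)}=2\int_{-\pi/2}^{\pi/2}\cos^{M-2}x\,dx\le2\sqrt{\frac{2\pi}{M-2}}.
$$

Combining these estimates,

$$
|e^{i\omega\tau}-H(\omega)|\le\sqrt{\frac2{\pi(M-2)}}\;\frac{|\sin\pi\theta|}{T_{M-1}(\sqrt2)}\,|f| .
$$

For $M=18$, $T_{17}(\sqrt2)>1.607\times10^6$, and the bound is below $1.25\times10^{-7}|f|$. For $M=17$, $T_{16}(\sqrt2)=665857$, and the same bound holds when $\theta$ is within $1/8$ of an integer.

Use the 17-point rule within $1/16$ of an integer and the 18-point rule beyond $1/8$. Between these distances, join them by a smooth convex combination that depends only on the distance. This preserves the bound. Each 17-point stencil is contained in both adjacent 18-point stencils, so the resulting kernel is even, $C^\infty$ and of width 18. ∎

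### C. The shortest possible kernel

Further gains over 8 coefficients are limited, even if the weights and the common response are adapted to the delay.

**Proposition 4.** *Consider two terms whose constant delays differ by an odd multiple of $\Delta/2$. Let them be computed with arbitrary weights, from samples whose delayed times lie in one open window of length $N\Delta$, with $N$ an integer. If both responses match a common nonvanishing function to relative error $\epsilon<1$ in the band, then*

$$
\frac{\epsilon}{1-\epsilon}\ge e^{-\pi(N-1/2)}.
$$

For $N=5$ the right side is $7.2\times10^{-7}>\kappa$, so at least 6 coefficients are needed.

*Proof.* We use the following classical bound [12]. Suppose the complement of two disjoint arcs $E,F$ in the Riemann sphere is conformally equivalent to the annulus $1<|z|<r$. Then every rational function $R$ of degree at most $n$ satisfies $\max_E|R|\ge r^{-n}\min_F|R|$. The reduction below is of the kind used in [13].

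The delayed times occupy at most $2N$ consecutive points of a grid of step $\Delta/2$. Put $z=e^{i\pi f/4}$. Up to a common phase, the two responses are the even and odd parts $U,V$ of a polynomial in $z$ of degree at most $2N-1$.

The function $R=(U-V)/(U+V)$ satisfies $R(-z)=1/R(z)$. It also satisfies $|R|\le\epsilon/(1-\epsilon)$ on the arc $E=\{|z|=1,\ |\arg z|\le\pi/4\}$.

Take $F=-E$. The four endpoints are equally spaced, so the interior and the exterior of the unit circle are both conformal squares. Glued along the two gaps, they form a cylinder of height 1 and circumference 2, whence $r=e^\pi$. The bound then gives $(\epsilon/(1-\epsilon))^2\ge e^{-\pi(2N-1)}$. ∎

### D. The LISACode configuration

In [1] the sampling rate is ten times the band edge. Measure $f$ in units of that edge. In (4), replace 4 by 10 and $q$ by 1, and take $N=10$.

The ratio $P_{10}(x)/x^{10}$ increases for $x\ge1$, and $P_{10}(9)>8.68\times10^{11}$. The analogue of (5) therefore bounds the error by

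$$
\frac{2|f|}{P_{10}(9)}\sum_{m\ge1}\Big(\frac9{10m-1}\Big)^{10}<2.4\times10^{-12}|f|.
$$

For comparison, 20-point Lagrange interpolation has a half-sample error at the band edge of

$$
\cos\frac\pi{10}\sum_{j\ge10}b_j\sin^{2j}\frac\pi{10}>10^{-11}.
$$

Half as many coefficients thus give a smaller maximal error.

## IV. Conclusion and perspectives

TDI requires only that all terms share the same response. Using this freedom reduces the delay kernel from 22 coefficients to 8, which is below the exact limit of 18 for interpolation and within two of the lower bound in Proposition 4. With the same 10-coefficient kernel on board and on the ground, the entire processing residual of a term is below 0.09 pm/√Hz.

The bounds concern the band up to 1 Hz and assume known delays. Ranging errors, rounding, and the laser noise left by the ideal TDI combination are separate contributions. The on-board filter was treated in continuous time, and no software implementation is reported. Its realization in a decimation cascade remains to be studied, as does the question whether 6 or 7 coefficients suffice.

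## Appendix A: Estimates on the kernel

**The image bands.** For $x\ge3$, put $z=x^2$. Then $q(x)/P_8(x)=p(z)/c(z)$, where

$$
p(z)=\frac{(z-9.4)(z-14.5)}{z^4},\qquad c(z)=64-\frac{112}z+\frac{56}{z^2}-\frac7{z^3}.
$$

The function $c$ is increasing, being 64 times a product of three factors $1-f_j^2/z$. The derivative of $p$ vanishes only at the roots of $z^2-35.85z+272.6$, namely $z\approx10.946$ and $z\approx24.904$. Evaluating at these roots and at the interval endpoints gives Table II.

**Table II.** Bounds on the first two image bands.

| Range of $x$ | $10^4\lvert p\rvert\le$ | $c\ge$ | $10^6\lvert q/P_8\rvert\le$ |
|---|---|---|---|
| 3 to 3.2 | 3.354 | 52.23 | 6.43 |
| 3.2 to 4 | 3.828 | 53.58 | 7.15 |
| 4 to 4.8 | 4.134 | 57.21 | 7.23 |
| 4.8 to 5 | 4.194 | 59.24 | 7.08 |
| 7 to 8 | 2.370 | 61.73 | 3.84 |
| 8 to 8.8 | 1.611 | 62.26 | 2.59 |
| 8.8 to 9 | 1.191 | 62.56 | 1.91 |

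For $x\ge11$ we have $0<z^2p\le1-9.4/z$ and $c\ge64(1-1.75/z)$. Hence $0<q/P_8\le1/(64x^4)$. By convexity, the sum of this majorant over $x=|f+4m|$ with $|m|\ge3$ is largest at $f=1$. It is then at most

$$
\frac1{128}\int_{10}^\infty x^{-4}dx<2.61\times10^{-6}.
$$

Now $q(f)\ge113.4$ on $[0.8,1]$ and $q(f)\ge121.4$ on $[0,0.8]$. By (5) and $|P_8(f)|\le|f|$, the first sum in (6) for $N=8$ is bounded on these two intervals by

$$
\frac{6.43+7.08+3.84+1.91+2.61}{113.4\times10^{6}}
\quad\text{and}\quad
\frac{7.15+7.23+3.84+2.59+2.61}{121.4\times10^{6}}.
$$

Both are below $1.93\times10^{-7}$. Negative $f$ follows by symmetry.

Next, $\sum_{m\ge3}1/(64(4m-1)^4)<1.65\times10^{-6}$, so

$$
\varepsilon_8\le\frac{2(7.23+3.84+1.65)}{113.4\times10^6}<2.25\times10^{-7}.
$$

Finally, for $x=\cosh\vartheta\ge3$ and $n\ge7$,

$$
\frac{T_{n+2}(x)}{T_n(x)}=\cosh2\vartheta+\tanh(n\vartheta)\sinh2\vartheta>33.9 .
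$$

This proves (6) for every even $N\ge8$.

**The band.** From now on $N\le10$. The ratio $-y^{-2}\ln\operatorname{sinc}y$ increases with $|y|$ on $|y|<1$, so $\operatorname{sinc}y\ge e^{-1.81y^2}$ for $|y|\le1/2$. Also $\sum_j(f-f_j)^2=Nf^2+(N-1)/2\le14.5$, and $|\operatorname{sinc}'|\le\pi/2$ gives $|S'|\le N\pi/8$. Therefore

$$
1\ge\hat k\ge\frac{113.4}{136.3}\,e^{-1.81\times14.5/16}>0.16,\qquad
|\hat k'|\le\frac{N\pi}8+\frac{43.8}{136.3}<4.25. \tag{A1}
$$

**Derivatives on the image bands.** Write $\hat k_m=S(f)P_N(f)\,r(f+4m)$, with $r=q/(136.3\,P_N)$. For $x\ge3$ we have

$$
|q|\le x^4,\qquad |q'|\le4x^3,\qquad P_N\ge52.23\,x^8/\gamma_N,\qquad 0<P_N'/P_N\le N/2.
$$

With $E=1.41\times10^{-4}\gamma_N$, it follows that $|r|\le Ex^{-4}$ and $|r'|\le6.34Ex^{-4}$.

In the band, $|T_{N-1}|\le(N-1)|f|$ and $|T_{N-1}'|\le(N-1)^2$, so $|P_N'|\le90|f|$. Thus, for $m\ne0$,

$$
|\hat k_m|\le\frac{E|f|}{|f+4m|^4},\qquad|\hat k_m'|\le\frac{101E|f|}{|f+4m|^4}. \tag{A2}
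$$

The sums $Z_j=2\sum_{m\ge1}(4m-1)^{-j}$ satisfy $Z_2<0.32$, $Z_3<0.083$ and $Z_4<0.026$. Separating the cases $p=0$, $m=0$ and $mp\ne0$ gives

$$
\sum_{(m,p)\ne(0,0)}\sup_f\frac{|f+4m|\,|\hat k_m\hat k_p'-\hat k_m'\hat k_p|}{|f|}
\le105.25E(Z_3+Z_4)+202E^2Z_3Z_4<12E. \tag{A3}
$$

After multiplication by $\alpha$, this is below $5.1\times10^{-10}\gamma_N$.

## Appendix B: The remainder for varying delays

Take $h=k$, $\lambda=1$ and $N\le10$. Only terms with $|s|\le w=5/4$ contribute to (9). The increment $e=d(t_n)-d(u)$ satisfies

$$
|e|\le\alpha w,\qquad |e-d'(u)s|\le\tfrac12\beta w^2,
$$

and $|d'(t_n)-d'(u)|\le\beta w$.

Let $M_n(F)$ be the maximum of $|F|$ within distance $\alpha w$ of $a(t_n)$. Taylor's formula gives $|\Phi(u)|\le\Delta\sum_n|k(t_n-u)|\,r_n$, where

$$
r_n=\tfrac12\beta w^2M_n(A')+\tfrac12\alpha^2w^2M_n(A'')+\beta wM_n(B)+\alpha^2wM_n(B').
$$

**The sampled maxima.** The maximizing points $x_n$ are separated by at least $\sigma=0.2499$. On the interval $I_n$ of length $\sigma$ centred at $x_n$, integration by parts gives the Sobolev–Gallagher inequality

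$$
|F(x_n)|^2\le\sigma^{-1}\int_{I_n}|F|^2+\int_{I_n}|FF'|.
$$

If $F$ has spectrum in $[-1,1]$, then $\|F'\|\le2\pi\|F\|$. Summing over $n$ yields

$$
\Big(\Delta\sum_nM_n(F)^2\Big)^{1/2}\le1.61\,\|F\|.
$$

Modulation does not change $|F|$, so the same inequality holds on each image band.

Split $A'$, $A''$, $B$ and $B'$ into their components on the band and its images. By (A1) and (A2), the sums of the component norms are at most $6.3$, $39.5$, $4.3$ and $27$ times $\|f\hat G\|$, respectively. Hence

$$
\Big(\Delta\sum_nr_n^2\Big)^{1/2}\le1.61\,(10.3\beta+64.7\alpha^2)\|f\hat G\|\le1.27\times10^{-11}\|f\hat G\|.
$$

**The norm of the kernel.** For all real $f$,

$$
\Big|f\operatorname{sinc}\frac{f-f_j}4\Big|\le1+\frac4\pi<2.28.
$$

Pair each quadratic factor of $q$ with two sinc factors in (4), and retain a fifth sinc factor, whose norm is 2. This gives

$$
\|k\|\le2\Big(1+\frac{2.28^2}{9.4}\Big)\Big(1+\frac{2.28^2}{14.5}\Big)<4.3.
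$$

At most $N$ values $k(t_n-u)$ are nonzero for each $u$. The Cauchy–Schwarz inequality therefore gives

$$
\|\Phi\|\le\sqrt{N\Delta}\,\|k\|\Big(\Delta\sum_nr_n^2\Big)^{1/2}\le8.7\times10^{-11}\|f\hat G\|.
$$

## Appendix C: Operation counts

The second-generation Michelson combination has 16 single-link terms, of which 14 are delayed. It can also be factorized into six delay operations in three stages [6]. Table III counts the multiplications by filter weights per output sample, leaving out the evaluation of the weights. The last column is the largest number of outputs that one missing sample can invalidate through a single term, at constant delay.

**Table III.** Cost of one Michelson combination.

| Method | Multiplications | Outputs invalidated |
|---|---|---|
| Lagrange, factorized | 252 | 124 |
| Cosine-sum, factorized | 132 | 64 |
| Cosine-sum, expanded | 308 | 22 |
| Equation (7), $N=8$, expanded | 128 | 8 |
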